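\documentclass[11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathrm{DC1}}
\newcommand{\Asy}{\mathrm{Asy}}
\newcommand{\Dis}{\mathrm{Dis}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Ordinary shadowing and distributional chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B65; 37B05; 37B40}
\keywords{shadowing; chain transitive; distributional chaos; Mycielski set; odometer}

\begin{abstract}
We prove that shadowing and positive topological entropy imply distributional chaos of type 1, of all orders, on every compact metric space. This answers a question of Li, Li, and Tu. For chain transitive maps, every chain proximal class contains a distributionally scrambled Mycielski set, and the scrambled tuples are residual in almost every class, with optimal constants. A one-dimensional example shows that ``almost every'' cannot be improved to ``every'', and answers a question of Kawaguchi in the negative.
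\end{abstract}

\maketitle

\section{Introduction}

Positive topological entropy does not in general imply distributional chaos of type 1 (DC1) \cite{Pi}. Li, Li, and Tu \cite{LLT} obtained DC1 for non-periodic transitive maps with shadowing and a periodic point, and they asked whether transitivity, shadowing, and positive entropy are enough. Kawaguchi \cite{Ka2} showed that, under a strengthened form of shadowing, scrambled tuples are residual in every chain proximal class. In this paper we determine what remains of that theorem under ordinary shadowing. We answer the question of \cite{LLT} affirmatively, and we show that even transitivity is unnecessary for DC1.

In what follows, $(X,d)$ is a compact metric space, $f\colon X\to X$ is continuous, and $B_\epsilon(A)=\{x\in X\colon d(x,A)<\epsilon\}$. We begin with the notion of chaos under study (see \cite{LO,TF}).

\begin{defi}
Let $n\ge2$ and $s>0$. A tuple $(x_1,\dots,x_n)\in X^n$ is {\em distributionally $n$-$s$-scrambled} if each of the sets
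\[
\{k\ge0\colon\max_{i<j}d(f^k(x_i),f^k(x_j))<t\}\ \ (t>0),\qquad
\{k\ge0\colon\min_{i<j}d(f^k(x_i),f^k(x_j))>s\}
\]
has upper density one. We write $\DC_n^s(X,f)$ for the set of these tuples. A subset of $X$ is {\em distributionally $n$-$s$-scrambled} if all its $n$-tuples of distinct points are.
\end{defi}

\begin{defi}
A sequence $(x_i)$ with $d(f(x_i),x_{i+1})\le\delta$ at each step is a {\em $\delta$-chain of length $k$} if it is indexed by $0\le i\le k$, where $k\ge1$, and a {\em $\delta$-pseudo orbit} if it is indexed by $i\ge0$. A point $z$ {\em $\epsilon$-shadows} $(x_i)_{i\ge0}$ if $d(f^i(z),x_i)\le\epsilon$ for all $i\ge0$. The map $f$ has the {\em shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits can be $\epsilon$-shadowed. It is {\em chain transitive} if, for each $\delta>0$, any point can be joined to any point by a $\delta$-chain.
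\end{defi}

We use the decomposition of a chain transitive map described by Richeson and Wiseman \cite{RW}. Let $f$ be chain transitive, and let $m(\delta)$ be the greatest common divisor of the lengths of the $\delta$-chains that end where they start. Write $x\sim_\delta y$ if some $\delta$-chain from $x$ to $y$ has length divisible by $m(\delta)$. The following facts are standard (see \cite{RW} and \cite[Remark 1.1]{Ka2}).
\begin{itemize}
\item[(P1)] $\sim_\delta$ is an equivalence relation with $m(\delta)$ classes. They are clopen, and $f$ permutes them cyclically.
\item[(P2)] If $d(x,y)\le\delta$, then $x\sim_\delta y$. Hence $x_i\sim_\delta f^i(x_0)$ along any $\delta$-chain.
\item[(P3)] There is $N>0$ such that, whenever $x\sim_\delta y$ and $L\ge N$ is a multiple of $m(\delta)$, there is a $\delta$-chain of length $L$ from $x$ to $y$.
\end{itemize}
Write $x\sim y$ if $x\sim_\delta y$ for all $\delta>0$. The equivalence classes of $\sim$ are the {\em chain proximal classes}, or simply the {\em classes}. Let $\cD$ be the space of classes with the quotient topology, and let $\cD(x)$ be the class of $x$. The system induced on $\cD$ is a periodic orbit or an odometer. We denote its unique invariant probability measure by $\lambda$.

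The main theorem of \cite{Ka2} concerns a chain transitive map with $h_{top}(f)>0$ which satisfies both of the following conditions.
\begin{itemize}
\item[(H1)] ({\em Shadowing along $\cD$.}) For each $\epsilon>0$ there is $\delta>0$ such that any $\delta$-pseudo orbit with $f(x_i)\sim x_{i+1}$ for all $i\ge0$ is $\epsilon$-shadowed by a point of $\cD(x_0)$.
\item[(H2)] The map $x\mapsto\cD(x)$ is continuous for the Hausdorff metric.
\end{itemize}
Its conclusion is the following property.
\begin{itemize}
\item[(R)] For each $n\ge2$ there is $\delta_n>0$ such that $D^n\cap\DC_n^{\delta_n}(X,f)$ is residual in $D^n$ for all $D\in\cD$.
\end{itemize}
The conjunction of (H1) and (H2) implies shadowing \cite[Lemma 2.3]{Ka2}, and it is equivalent to the property called DSP in \cite{Ka4}. A chain transitive map with shadowing has DSP if $\dim X=0$, or more generally if it has a zero-dimensional chain transitive extension with shadowing \cite[Theorem 1.4 and Corollary 1.2]{Ka4}. Question 1.1 of \cite{Ka4} asks whether every chain transitive map with shadowing has DSP; a positive answer would have settled the question of \cite{LLT}. Without transitivity, positive entropy was known to imply DC1 under limit shadowing \cite{Ka1}, and under shadowing when the chain recurrent set is zero-dimensional \cite{Ka3}.

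Two more definitions are needed for our results.

\begin{defi}
For a non-empty set $K\subset X$ and $n\ge2$, let
\[
\rho_n(K)=\sup_{(x_1,\dots,x_n)\in K^n}\ \inf_{k\ge0}\ \min_{i<j}d(f^k(x_i),f^k(x_j)).
\]
If $f$ is chain transitive, let $\rho_n(f)=\sup_{D\in\cD}\rho_n(D)$.
\end{defi}

\begin{defi}
Let $f$ be chain transitive. The {\em core} $D^\circ$ of a class $D$ is the set of $x\in D$ such that $d(x,E)\to0$ as $E\to D$ in $\cD$. In other words, it consists of the points of $D$ at which the quotient map $X\to\cD$ is open.
\end{defi}

Our first theorem assumes neither (H1) nor (H2).

\begin{thm}\label{A}
Let $f$ be chain transitive, with the shadowing property and $h_{top}(f)>0$. Then $\rho_n(f)>0$ for all $n\ge2$, and the following hold.
\begin{itemize}
\item[(1)] For every $D\in\cD$, the core $D^\circ$ is a non-empty compact set without isolated points, and
\[
(D^\circ)^n\cap\DC_n^s(X,f)
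\]
is residual in $(D^\circ)^n$ for all $n\ge2$ and $0<s<\rho_n(f)$. The points whose orbits are dense in $X$ form a residual subset of $D^\circ$.
\item[(2)] The set $\{D\in\cD\colon D^\circ=D\}$ is a dense $G_\delta$-subset of $\cD$ of full $\lambda$-measure.
\item[(3)] If $s>\rho_n(f)$, then $\DC_n^s(X,f)=\emptyset$.
\end{itemize}
\end{thm}

\begin{rem}\label{myc}
A {\em Mycielski set} is a countable union of Cantor sets. Mycielski's theorem \cite[Theorem 1]{My} gives the following. If $K$ is a non-empty compact metric space without isolated points and $R_n\subset K^n$ is residual for each $n\ge2$, then some dense Mycielski subset of $K$ has all its $n$-tuples of distinct points in $R_n$, for all $n\ge2$.

So, in Theorem \ref{A}, for any choice of $\delta_n\in(0,\rho_n(f))$, every class contains a Mycielski set which is distributionally $n$-$\delta_n$-scrambled for all $n\ge2$. This set is dense in the core. It is therefore dense in the whole class for almost every class, in the sense of both category and measure.
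\end{rem}

Given shadowing, either one of the two hypotheses of \cite{Ka2} removes the exceptional classes. The next corollary thus contains \cite[Theorem 1.1]{Ka2}.

\begin{cor}\label{either}
Let $f$ be as in Theorem \ref{A}. If $f$ satisfies {\rm(H1)} or {\rm(H2)}, then {\rm(R)} holds with any $\delta_n\in(0,\rho_n(f))$.
\end{cor}

Next we drop chain transitivity. A {\em chain transitive set} is a non-empty closed set $Y\subset X$ such that $f(Y)\subset Y$ and $f|_Y$ is chain transitive. A {\em class of $Y$} is a class of $f|_Y$. We do not assume that $f|_Y$ has the shadowing property.

\begin{thm}\label{B}
Let $f$ have the shadowing property. Let $E$ be a class of a chain transitive set, with at least two points, and let $\epsilon>0$. Then there are a compact set $K\subset X$ without isolated points and numbers $\delta_n>\max\{0,\rho_n(E)-\epsilon\}$ such that $E\subset B_\epsilon(K)$ and $K^n\cap\DC_n^{\delta_n}(X,f)$ is residual in $K^n$ for all $n\ge2$.
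\end{thm}

Recall that $(x,y)$ is a {\em Li--Yorke pair} if the sequence $d(f^k(x),f^k(y))$ has lower limit zero and positive upper limit.

\begin{cor}\label{equiv}
If $f$ has the shadowing property, the following are equivalent:
\begin{itemize}
\item[(1)] $h_{top}(f)>0$;
\item[(2)] $f$ has a Li--Yorke pair;
\item[(3)] there are numbers $\delta_n>0$ and a Cantor set which is distributionally $n$-$\delta_n$-scrambled for all $n\ge2$.
\end{itemize}
Moreover, if $\DC_n^s(X,f)\ne\emptyset$ for given $n$ and $s$, then {\rm(3)} holds, and for this $n$ we may take any $\delta_n\in(0,s)$.
\end{cor}

The point of the corollary is that (3) follows; the equivalence of (1) and (2) needs only known arguments. It removes the hypothesis $\dim X=0$ from \cite[Theorem 1.2]{Ka3}.

One would like (R) itself to hold under the hypotheses of Theorem \ref{A}, as it does when $\dim X=0$. Our last theorem shows that it already fails in dimension one. Here $\Z_2$ is the group of $2$-adic integers with its usual metric, for which it has Hausdorff dimension one.

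\begin{thm}\label{C}
There is a chain transitive homeomorphism $f$ of a one-dimensional compact metric space, with the shadowing property and $0<h_{top}(f)<\infty$, such that:
\begin{itemize}
\item[(1)] the classes are the fibers $D_g$, $g\in\Z_2$, of a factor map onto the dyadic odometer;
\item[(2)] for every $g$ in a Cantor set $F\subset\Z_2$ of Hausdorff dimension one, $D_g$ has a non-empty relatively open subset which contains no Li--Yorke pair.
\end{itemize}
In particular, $f$ satisfies none of {\rm(R)}, {\rm(H1)}, and {\rm(H2)}.
\end{thm}

\begin{rem}
Theorem \ref{C} answers \cite[Question 1.1]{Ka4} in the negative. By \cite[Corollary 1.2]{Ka4}, this map has no zero-dimensional chain transitive extension with shadowing. The theorem also shows that $D^\circ$ cannot be replaced by $D$ in Theorem \ref{A}(1), and that the exceptional set in Theorem \ref{A}(2) can have full Hausdorff dimension.
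\end{rem}

The idea behind Theorem \ref{A} is that ordinary shadowing does allow us to prescribe the class of the shadowing point, up to a small translation of $\cD$ which is the same for all pseudo orbits (Lemma \ref{drift}). We call this translation the {\em drift}. Since it is known in advance, we can compensate for it. The example in Theorem \ref{C} is built so that the drift cannot be avoided.

\section{Proof of the main results}

This section contains the proofs of Theorems \ref{A} and \ref{B} and their corollaries. For $n\ge2$ and $s,t>0$, let
\begin{align*}
\Asy_n^t&=\{(x_1,\dots,x_n)\in X^n\colon\limsup_{k\to\infty}\max_{i<j}d(f^k(x_i),f^k(x_j))<t\},\\
\Dis_n^s&=\{(x_1,\dots,x_n)\in X^n\colon\liminf_{k\to\infty}\min_{i<j}d(f^k(x_i),f^k(x_j))>s\}.
\end{align*}
We start with the category argument of \cite{LLT}, which is also used in \cite{Ka2}.

\begin{lem}\label{baire}
Let $K\subset X$ be non-empty and compact. Suppose that $K^n\cap\Dis_n^s$ and all the sets $K^n\cap\Asy_n^t$, $t>0$, are dense in $K^n$. Then $K^n\cap\DC_n^s(X,f)$ is residual in $K^n$, and $K$ has no isolated point.
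\end{lem}

\begin{proof}
For $p\ge1$, let $U_p$ be the set of tuples in $K^n$ such that, for some $l\ge p$, more than $(1-1/p)l$ of the times $0\le k<l$ satisfy $\max_{i<j}d(f^k(x_i),f^k(x_j))<1/p$. Define $V_p$ in the same way using the condition $\min_{i<j}d(f^k(x_i),f^k(x_j))>s$. These sets are open in $K^n$. They are dense because they contain $K^n\cap\Asy_n^{1/p}$ and $K^n\cap\Dis_n^s$, respectively. Since $\bigcap_p(U_p\cap V_p)\subset\DC_n^s(X,f)$, the first assertion follows. If $x$ were isolated in $K$, then $(x,\dots,x)$ would belong to $\Dis_n^s$, which is impossible.
\end{proof}

\begin{defi}
Let $E$ be a class of a chain transitive set $Y$. A set $K\subset X$ {\em $\epsilon$-traces} $(Y,E)$ if there is $\delta>0$ such that every $\delta$-pseudo orbit in $Y$ starting in $E$ is $\epsilon$-shadowed by a point of $K$.
\end{defi}

The next lemma collects the consequences of tracing. Part (2) adapts \cite[Lemma 2.6]{Ka2}, and part (3) is the usual horseshoe construction.

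\begin{lem}\label{trace}
Suppose that $K$ $\epsilon$-traces $(Y,E)$.
\begin{itemize}
\item[(1)] We have $d(x,K)\le\epsilon$ for all $x\in E$, and $\rho_n(K)\ge\rho_n(E)-2\epsilon$ for all $n\ge2$.
\item[(2)] For any $x,y\in E$ there is $z\in K$ such that $d(x,z)\le\epsilon$ and $d(f^k(y),f^k(z))\le\epsilon$ for all large $k$.
\item[(3)] If $\diam E>2\epsilon$, then $\rho_n(K)>0$ for all $n\ge2$, and $h_{top}(f)>0$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), shadow the true orbits of points of $E$. For the rest, take $\delta$ as in the definition, and fix a multiple $L$ of $m(\delta)$ to which (P3) applies. Here $m(\delta)$ and $\sim_\delta$ refer to $f|_Y$.

For (2), we have $x\sim_\delta y\sim_\delta f^L(y)$, so there is a $\delta$-chain in $Y$ of length $L$ from $x$ to $f^L(y)$. Continue it by the orbit of $f^L(y)$, and shadow the result by a point of $K$.

For (3), take $a,b\in E$ with $c=d(a,b)-2\epsilon>0$. By (P3), for each sequence $(e_l)_{l\ge0}$ in $\{a,b\}$ there is $z\in K$ with $d(f^{lL}(z),e_l)\le\epsilon$ for all $l$. Counting separated orbits gives $h_{top}(f)\ge(\log2)/L$. For $1\le i\le n$, let $z_i$ correspond to the sequence with $e_l=b$ exactly when $l\equiv i\pmod n$. If $j\ne i$, then $d(f^{lL}(z_i),f^{lL}(z_j))\ge c$ for all $l\equiv i\pmod n$. Choose $\eta>0$ such that $d(u,v)<\eta$ implies $d(f^k(u),f^k(v))<c$ for $0\le k\le nL$. Then $d(f^k(z_i),f^k(z_j))\ge\eta$ for all $k\ge0$ and $i\ne j$, so $\rho_n(K)\ge\eta$.
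\end{proof}

Both theorems will be deduced from the following criterion.

\begin{lem}\label{crit}
Let $K\subset X$ be non-empty and compact, and let $n\ge2$ and $r>0$. Suppose that for each $\epsilon>0$ there is a class $E$ of a chain transitive set $Y$ such that
\[
K\subset B_\epsilon(E),\qquad K\text{ $\epsilon$-traces }(Y,E),\qquad\rho_n(E)>r-\epsilon.
\]
Then the hypotheses of Lemma \ref{baire} hold for every $s\in(0,r)$.
\end{lem}

\begin{proof}
Let $(x_1,\dots,x_n)\in K^n$ and $t>0$. Take any $\epsilon>0$ with $3\epsilon<r-s$ and $2\epsilon<t$, and the corresponding $(Y,E)$. Choose $x_i'\in E$ with $d(x_i,x_i')<\epsilon$. Choose $y_1,\dots,y_n\in E$ whose orbits stay pairwise more than $r-\epsilon$ apart. Lemma \ref{trace}(2), applied to $x_i'$ and $y_i$, gives $z_i\in K$ with $d(x_i,z_i)<2\epsilon$ and $(z_1,\dots,z_n)\in\Dis_n^s$. If we take $y_1=\dots=y_n$ instead, we obtain $(z_1,\dots,z_n)\in\Asy_n^t$. Since $\epsilon$ can be arbitrarily small, both sets are dense in $K^n$.
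\end{proof}

To produce tracing sets, we use a single pseudo orbit which approximates every chain at times in every admissible arithmetic progression.

\begin{lem}\label{univ}
Let $f$ be chain transitive, $\delta>0$, and $y\in X$. There is a $\delta$-pseudo orbit $(w_i)_{i\ge0}$ with $w_0=y$ and the following property. Let $(x_i)_{i\ge0}$ be a $\delta$-pseudo orbit, let $p\ge0$ satisfy $x_0\sim_\delta f^p(y)$, let $M$ be a positive multiple of $m(\delta)$, and let $k\ge1$. Then there is $q\ge k$ such that
\[
q\equiv p\pmod M\qquad\text{and}\qquad d(w_{q+i},x_i)\le1/k\quad(0\le i\le k).
\]
\end{lem}

\begin{proof}
Put $m=m(\delta)$. For each $k\ge1$, choose a finite set $\Gamma_k$ of $\delta$-chains of length $k$ such that every $\delta$-chain of length $k$ is termwise within $\min\{\delta,1/k\}$ of a member of $\Gamma_k$. Enumerate the countably many quadruples $(k,\alpha,p,M)$ in which $\alpha=(\alpha_i)_{i=0}^k\in\Gamma_k$, $\alpha_0\sim_\delta f^p(y)$, and $M$ is a positive multiple of $m$. We treat them in turn, starting from $w_0=y$.

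Suppose that $w_0,\dots,w_l$ are defined and that $(k,\alpha,p,M)$ is the next quadruple. Take $0\le r<m$ with $l+r\equiv p\pmod m$, and put $w_{l+i}=f^i(w_l)$ for $0\le i\le r$. By (P1) and (P2),
\[
w_{l+r}\sim_\delta f^{l+r}(y)\sim_\delta f^p(y)\sim_\delta\alpha_0.
\]
Take a large $q\ge k$ with $q\equiv p\pmod M$. Then $q-l-r$ is a large multiple of $m$, so by (P3) we can extend the chain to reach $w_q=\alpha_0$. Finally, put $w_{q+i}=\alpha_i$ for $0\le i\le k$.

Given $(x_i)$, $p$, $M$, and $k$ as in the statement, take $\alpha\in\Gamma_k$ which approximates $(x_i)_{i=0}^k$. By (P2), $\alpha_0\sim_\delta x_0\sim_\delta f^p(y)$. So $(k,\alpha,p,M)$ was treated at some stage, and that stage provides $q$.
\end{proof}

From here to the end of the proof of Corollary \ref{either}, $f$ is chain transitive. We put coordinates on $\cD$. Since $m(\delta)$ divides $m(\delta')$ for $\delta'<\delta$, we can form the compact metrizable abelian group
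\[
G=\varprojlim_{\delta\to0}\Z/m(\delta)\Z.
\]
Let $H_\delta$ be the kernel of $G\to\Z/m(\delta)\Z$. These clopen subgroups decrease as $\delta$ decreases, and they form a neighborhood base at $0$. The image of the positive integers is dense in $G$.

Fix $x_*\in X$. Define $\pi\colon X\to G$ by letting the $\delta$-coordinate of $\pi(x)$ be the residue of any $i\ge0$ with $x\sim_\delta f^i(x_*)$. By (P1), $\pi$ is continuous and satisfies
\[
\pi(f(x))=\pi(x)+1,\qquad x\sim_\delta y\iff\pi(x)-\pi(y)\in H_\delta.
\]
Its image is compact and dense, so $\pi$ is onto. Thus the classes are the fibers $D_g=\pi^{-1}(g)$, the space $\cD$ is identified with $G$, and $\lambda$ is the Haar measure. The map $g\mapsto D_g$ is upper semicontinuous by compactness: for any $g$ and $\epsilon>0$, we have $D_h\subset B_\epsilon(D_g)$ for all $h$ near $g$.

As observed in \cite[Lemma 2.5]{Ka2},
\begin{equation}\label{const}
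\rho_n(D_g)=\rho_n(f)\qquad\text{for all }g\in G.
\end{equation}
Indeed, given a tuple in $D_h^n$, choose $q_k\ge0$ with $h+q_k\to g$. Any accumulation point of the images of the tuple under $f^{q_k}$ lies in $D_g^n$, and its orbits are at least as well separated as the original ones.

The following is the key lemma. The drift $\tau$ depends neither on the pseudo orbit nor on $g$.

\begin{lem}\label{drift}
Suppose that $f$ has the shadowing property. For each $\epsilon>0$ there are $\delta\in(0,\epsilon]$ and $\tau\in H_\epsilon$ with the following property: for every $\delta$-pseudo orbit $(x_i)_{i\ge0}$ and every $g\in\pi(x_0)+\tau+H_\delta$, some point of $D_g$ $\epsilon$-shadows $(x_i)_{i\ge0}$.
\end{lem}

\begin{proof}
Choose $\delta\in(0,\epsilon]$ such that all $\delta$-pseudo orbits can be $\epsilon$-shadowed. Fix $y\in X$, take $(w_i)$ from Lemma \ref{univ}, and let $v$ be a point which $\epsilon$-shadows it. Put $\tau=\pi(v)-\pi(y)$. By (P2), $\tau\in H_\epsilon$.

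Let $(x_i)$ and $g$ be as in the statement. For each $k\ge1$, choose $p_k\ge0$ with $\pi(v)+p_k\in g+H_{\delta/k}$. Then
\[
\pi(y)+p_k\in g-\tau+H_\delta=\pi(x_0)+H_\delta,
\]
that is, $x_0\sim_\delta f^{p_k}(y)$. Lemma \ref{univ}, with $p=p_k$ and $M=m(\delta/k)$, gives $q_k$ such that
\[
\pi(f^{q_k}(v))\in g+H_{\delta/k},\qquad d(f^{q_k+i}(v),x_i)\le\epsilon+1/k\quad(0\le i\le k).
\]
Any accumulation point of $(f^{q_k}(v))_{k\ge1}$ lies in $D_g$ and $\epsilon$-shadows $(x_i)$.
\end{proof}

By iterating this lemma and subtracting the later drifts in advance, we can place the shadowing point in the core.

\begin{lem}\label{core}
Lemma \ref{drift} remains true with $D_g^\circ$ in place of $D_g$. In particular, for each $\epsilon>0$ there is $\tau\in H_\epsilon$ such that $D_g^\circ$ $\epsilon$-traces $(X,D_{g-\tau})$ for all $g\in G$.
\end{lem}

\begin{proof}
Put $\epsilon_0=\epsilon/2$. Given $\epsilon_k$, let $\gamma_k\le\epsilon_k$ and $\tau_k\in H_{\epsilon_k}$ be the $\delta$ and $\tau$ provided by Lemma \ref{drift} for $\epsilon_k$, and put $\epsilon_{k+1}=\gamma_k/2$. Since $\tau_l\in H_{\gamma_k}$ for all $l>k$, the series
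\[
\sigma_k=\sum_{l>k}\tau_l
\]
converges, $\sigma_k\in H_{\gamma_k}$, and $\sigma_k\to0$. We show that $\delta=\gamma_0$ and $\tau=\tau_0$ have the required property.

Let $(x_i)$ be a $\gamma_0$-pseudo orbit and let $g\in\pi(x_0)+\tau_0+H_{\gamma_0}$. The element $g-\sigma_0$ lies in the same coset, so some $z_0\in D_{g-\sigma_0}$ $\epsilon_0$-shadows $(x_i)$. Since $g-\sigma_k=(g-\sigma_{k-1})+\tau_k$, we can inductively choose $z_k\in D_{g-\sigma_k}$ which $\epsilon_k$-shadows the orbit of $z_{k-1}$. As $\epsilon_{k+1}\le\epsilon_k/2$, the points $z_k$ converge to some $z\in D_g$, and
\[
\sup_{i\ge0}d(f^i(z),f^i(z_{k-1}))\le2\epsilon_k\qquad(k\ge1).
\]
In particular, $z$ shadows $(x_i)$ within $\epsilon_0+2\epsilon_1\le\epsilon$.

Now let $k\ge1$ and
\[
h\in g+H_{\gamma_k}=\pi(z_{k-1})+\tau_k+H_{\gamma_k}.
\]
Lemma \ref{drift}, applied to the orbit of $z_{k-1}$, gives $d(z_{k-1},D_h)\le\epsilon_k$. Hence $d(z,D_h)\le3\epsilon_k$. Since $\epsilon_k\to0$, this proves $z\in D_g^\circ$.
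\end{proof}

The drift preserves Haar measure, and this forces almost every class to equal its core.

\begin{lem}\label{ae}
Suppose that $f$ has the shadowing property.
\begin{itemize}
\item[(1)] Each $D_g^\circ$ is non-empty and compact. For each $g$ and $\epsilon>0$ there is $\gamma>0$ such that $D_g^\circ\subset B_\epsilon(D_h)$ for all $h\in g+H_\gamma$.
\item[(2)] The set $G_0=\{g\in G\colon D_g^\circ=D_g\}$ is a dense $G_\delta$-set with $\lambda(G_0)=1$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in X$, put
\[
\phi_x(g)=d(x,D_g),\qquad\psi_x(g)=\inf_{\gamma>0}\ \sup_{h\in g+H_\gamma}d(x,D_h).
\]
Then $\phi_x\le\psi_x$, and both are $1$-Lipschitz in $x$. As functions of $g$, $\phi_x$ is lower semicontinuous and $\psi_x$ is upper semicontinuous. The set $D_g^\circ=\{x\in X\colon\psi_x(g)=0\}$ is closed, and it is non-empty by Lemma \ref{core}. Applying the definition of the core to the points of a finite $\epsilon/2$-net of $D_g^\circ$ completes the proof of (1).

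Given $\epsilon>0$, take $\delta$ and $\tau$ from Lemma \ref{drift}. Apply that lemma to the orbit of a point of $D_g$ nearest to $x$. It gives $d(x,D_h)\le\phi_x(g)+\epsilon$ for all $h\in g+\tau+H_\delta$. Therefore
\[
\psi_x(g+\tau)\le\phi_x(g)+\epsilon\qquad\text{for all }g\in G.
\]
Integrating, we get $\int\psi_x\,d\lambda\le\int\phi_x\,d\lambda+\epsilon$. Since $\epsilon$ is arbitrary, the set $G_x=\{g\colon\psi_x(g)=\phi_x(g)\}$ has full measure. It is a $G_\delta$-set, because $\psi_x-\phi_x$ is non-negative and upper semicontinuous.

Let $Q$ be a countable dense subset of $X$. If $g\in\bigcap_{x\in Q}G_x$, then $\psi_x(g)=\phi_x(g)$ for all $x\in X$, so $g\in G_0$. Conversely, let $g\in G_0$ and $x\in X$, and let $y\in D_g$ be nearest to $x$. Then $\psi_x(g)\le d(x,y)+\psi_y(g)=\phi_x(g)$. Thus $G_0=\bigcap_{x\in Q}G_x$ is a $G_\delta$-set of full measure. It is dense because $\lambda$ has full support.
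\end{proof}

We can now prove the results on chain transitive maps.

\begin{proof}[Proof of Theorem \ref{A}]
A rotation of $G$ has zero entropy, so $\pi$ is not injective. Take a class $D_h$ with at least two points and $0<\epsilon<\frac12\diam D_h$. By Lemma \ref{drift}, some class $\epsilon$-traces $(X,D_h)$. Lemma \ref{trace}(3) then gives $\rho_n(f)>0$ for all $n\ge2$.

To prove (1), fix $g\in G$ and put $K=D_g^\circ$. Given $\epsilon>0$, choose $\gamma\le\epsilon$ as in Lemma \ref{ae}(1). Apply Lemma \ref{core} with $\gamma$ in place of $\epsilon$ to obtain $\tau\in H_\gamma$, and put $E=D_{g-\tau}$. Then $K\subset B_\epsilon(E)$, the set $K$ $\epsilon$-traces $(X,E)$, and $\rho_n(E)=\rho_n(f)$ by \eqref{const}. Lemmas \ref{crit} and \ref{baire} give the first sentence of (1).

Keep this notation, and let $x\in K$ and $u\in X$. Take $x'\in E$ with $d(x,x')<\epsilon$. There are arbitrarily fine pseudo orbits which start at $x'$ and pass through $u$. So some $z\in K$ with $d(x,z)<2\epsilon$ has an orbit which comes within $\epsilon$ of $u$. It follows that, for each non-empty open set $U\subset X$, the points of $K$ whose orbits meet $U$ form a dense open subset of $K$. Intersecting over a countable base completes the proof of (1).

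Part (2) is Lemma \ref{ae}(2).

To prove (3), let $(x_1,\dots,x_n)\in\DC_n^s(X,f)$. The differences $\pi(f^k(x_i))-\pi(f^k(x_j))$ do not depend on $k$, and the orbits come arbitrarily close together. By (P2), all $x_i$ lie in one class. A set of upper density one contains arbitrarily long intervals, so there are $q_l\to\infty$ with
\begin{equation}\label{runs}
\min_{i<j}d(f^{q_l+k}(x_i),f^{q_l+k}(x_j))>s\qquad(0\le k\le l).
\end{equation}
An accumulation point of $(f^{q_l}(x_1),\dots,f^{q_l}(x_n))$ is a tuple in one class whose orbits stay pairwise at least $s$ apart. Hence $s\le\rho_n(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{either}]
Under (H2), the map $g\mapsto D_g$ is continuous, because $\pi$ is a quotient map. So $D_g^\circ=D_g$ for all $g$, and Theorem \ref{A}(1) applies.

Assume (H1). Fix $g\in G$, $(x_1,\dots,x_n)\in D_g^n$, $t>0$, and $0<s<s'<\rho_n(f)$. Take any $\epsilon>0$ with $2\epsilon<s'-s$ and $4\epsilon<t$, and let $\delta$ be given by (H1). Choose $g_0\in G_0$. By upper semicontinuity and Lemma \ref{ae}(1), there is $\gamma\in(0,\delta/3)$ such that
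\[
D_h\subset B_{\delta/3}(D_{g_0})\quad\text{and}\quad D_{g_0}\subset B_{\delta/3}(D_h)\qquad(h\in g_0+H_\gamma).
\]
Take $k\ge1$ such that $h=g+k$ lies in $g_0+H_\gamma$. By Lemma \ref{core}, there is $\tau\in H_\gamma$ such that each point of $D_{h-\tau}$ is within $\gamma$ of $D_h^\circ$. Passing from $D_h$ to $D_{g_0}$, then to $D_{h-\tau}$, and then to $D_h^\circ$, we obtain $D_h\subset B_\delta(D_h^\circ)$.

In the proof of Theorem \ref{A} we saw that Lemma \ref{crit} applies to $D_h^\circ$. So there is $(y_1,\dots,y_n)\in(D_h^\circ)^n\cap\Dis_n^{s'}$ with $d(f^k(x_i),y_i)<\delta$ for all $i$. Since $f^k(x_i)\sim y_i$, condition (H1) gives a point $z_i\in D_g$ which $\epsilon$-shadows
\[
(x_i,f(x_i),\dots,f^{k-1}(x_i),y_i,f(y_i),\dots).
\]
Then $d(x_i,z_i)\le\epsilon$ and $(z_1,\dots,z_n)\in\Dis_n^s$. If we choose $(y_1,\dots,y_n)$ in $\Asy_n^{t/2}$ instead, then $(z_1,\dots,z_n)\in\Asy_n^t$. Hence Lemma \ref{baire} applies to $K=D_g$.
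\end{proof}

We return to a general map $f$. Now the shadowing points may leave the chain transitive set under consideration, and we use $\omega$-limit sets to collect them in a class of a new one. The chain transitivity of $\omega$-limit sets is well known; we need a small refinement of it.

\begin{lem}\label{omega}
\begin{itemize}
\item[(1)] For each $v\in X$, the $\omega$-limit set $\omega(v)$ is a chain transitive set. The limits of all convergent sequences $(f^{q_k}(v))_{k\ge1}$ in which $q_k$ is a positive multiple of $k!$ lie in a single class of $\omega(v)$.
\item[(2)] Suppose that $\liminf_{k\to\infty}\max_{i<j}d(f^k(x_i),f^k(x_j))=0$. If $(a_1,\dots,a_n)$ is an $\omega$-limit point of $(x_1,\dots,x_n)$ under $f\times\dots\times f$, then $a_1,\dots,a_n$ lie in one class of a chain transitive set.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $y_i$ be a point of $\omega(v)$ nearest to $f^i(v)$. Then $d(y_i,f^i(v))\to0$, so $d(f(y_i),y_{i+1})\to0$. Let $a,b\in\omega(v)$ and $\delta>0$. If $p<q$ are large and $f^p(v)$, $f^q(v)$ are close enough to $a$, $b$, respectively, then
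\[
(a,y_{p+1},\dots,y_{q-1},b)
\]
is a $\delta$-chain in $\omega(v)$ of length $q-p$. This proves chain transitivity. If $a$ and $b$ are limits of the stated kind, we can take $p$ and $q$ divisible by the number $m(\delta)$ associated with $f|_{\omega(v)}$. So $a\sim_\delta b$ in $\omega(v)$ for every $\delta>0$.

(2) Let $\Omega\subset X^n$ be the $\omega$-limit set in question, where $X^n$ has the maximum metric. It is a chain transitive set for $f\times\dots\times f$ by (1), and it contains a point $(c,\dots,c)$. Its $n$ projections are chain transitive sets containing $c$, so their union $Y$ is a chain transitive set. For each $\delta>0$, a $\delta$-chain in $\Omega$ from $(a_1,\dots,a_n)$ to $(c,\dots,c)$ gives $\delta$-chains in $Y$ of a common length from each $a_i$ to $c$. Append one fixed $\delta$-chain in $Y$ from $c$ to $a_1$. We obtain a chain from $a_i$ to $a_1$ with the same length as a chain from $a_1$ to itself. Hence $a_i\sim_\delta a_1$ in $Y$.
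\end{proof}

The last lemma is the substitute for Lemma \ref{drift} in this setting.

\begin{lem}\label{step}
Suppose that $f$ has the shadowing property. Let $E$ be a class of a chain transitive set $Y$, and let $\epsilon>0$. Then some class $E'$ of some chain transitive set $Y'$ $\epsilon$-traces $(Y,E)$.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that all $\delta$-pseudo orbits of $f$ can be $\epsilon$-shadowed. Apply Lemma \ref{univ} to $f|_Y$, $\delta$, and a point $y\in E$. Let $v\in X$ $\epsilon$-shadow the resulting pseudo orbit. Put $Y'=\omega(v)$, and let $E'$ be the class described in Lemma \ref{omega}(1).

Let $(x_i)$ be a $\delta$-pseudo orbit in $Y$ with $x_0\in E$. Lemma \ref{univ}, with $p=0$ and $M=k!\,m(\delta)$, gives positive multiples $q_k$ of $k!$ such that $d(f^{q_k+i}(v),x_i)\le\epsilon+1/k$ for $0\le i\le k$. The divisibility condition passes to subsequences. So any accumulation point of $(f^{q_k}(v))$ lies in $E'$, and it $\epsilon$-shadows $(x_i)$.
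\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $E_0=E$, and let $Y_0$ be the chain transitive set of which it is a class. We construct classes $E_k$ of chain transitive sets $Y_k$ such that $\rho_n(E_k)>0$ for all $k\ge1$ and $n\ge2$. Given $E_0,\dots,E_k$, we have $\diam E_k>0$, and we choose $\epsilon_k>0$ with
\[
2\epsilon_k<\diam E_k,\qquad\epsilon_k\le2^{-k-3}\epsilon,\qquad\epsilon_k\le2^{-k-3}\rho_n(E_n)\quad(2\le n\le k).
\]
By Lemma \ref{step}, there is $(Y_{k+1},E_{k+1})$ such that $E_{k+1}$ $\epsilon_k$-traces $(Y_k,E_k)$. By Lemma \ref{trace}(3), $\rho_n(E_{k+1})>0$ for all $n\ge2$, so the induction continues.

Put $r_n=\liminf_{k\to\infty}\rho_n(E_k)$. Lemma \ref{trace}(1) gives $\rho_n(E_{k+1})\ge\rho_n(E_k)-2\epsilon_k$. Summing these inequalities from $k=n$ and from $k=0$, respectively, we obtain
\[
r_n\ge\tfrac12\rho_n(E_n)>0,\qquad r_n\ge\rho_n(E)-\epsilon/2.
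\]
So we may choose $\delta_n$ with $\max\{0,\rho_n(E)-\epsilon\}<\delta_n<r_n$.

Let
\[
K=\{x\in X\colon\lim_{k\to\infty}d(x,E_k)=0\},\qquad\eta_k=\sum_{l\ge k}\epsilon_l.
\]
The functions $d(\cdot,E_k)$ are $1$-Lipschitz. Hence $K$ is closed, and they converge to zero uniformly on $K$.

We claim that $K$ $\eta_k$-traces $(Y_k,E_k)$ for every $k$. Any sufficiently fine pseudo orbit in $Y_k$ starting in $E_k$ is $\epsilon_k$-shadowed by some $z_{k+1}\in E_{k+1}$. For $l>k$, choose inductively $z_{l+1}\in E_{l+1}$ which $\epsilon_l$-shadows the orbit of $z_l$. The sequence $(z_l)$ converges. Its limit lies in $K$ and $\eta_k$-shadows the given pseudo orbit, which proves the claim.

Since $\eta_0<\epsilon$, the claim shows that $K\ne\emptyset$ and $E\subset B_\epsilon(K)$. Since $\eta_k\to0$, the pairs $(Y_k,E_k)$ with $k$ large verify the hypothesis of Lemma \ref{crit} with $r=r_n$. Lemma \ref{baire}, with $s=\delta_n$, finishes the proof.
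\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Let $(*)$ be the statement that some class of some chain transitive set has at least two points. By Theorem \ref{B} and Mycielski's theorem (Remark \ref{myc}), $(*)$ implies (3). Clearly (3) implies (2). A Li--Yorke pair has an $\omega$-limit point off the diagonal, so (2) implies $(*)$ by Lemma \ref{omega}(2). Lemma \ref{trace}(3), with $K=X$, shows that $(*)$ implies (1).

Assume (1). By the variational principle, there is an ergodic measure $\mu$ of positive entropy. Its support $Y$ equals $\omega(v)$ for $\mu$-almost every $v$, so it is a chain transitive set. If all its classes were singletons, $f|_Y$ would be conjugate to a group rotation and would have zero entropy. Hence $(*)$ holds.

Finally, let $(x_1,\dots,x_n)\in\DC_n^s(X,f)$, and choose $q_l\to\infty$ as in \eqref{runs}. Applying Lemma \ref{omega}(2) to an accumulation point of $(f^{q_l}(x_1),\dots,f^{q_l}(x_n))$, we find a class $E$ of a chain transitive set with $\rho_n(E)\ge s$. Theorem \ref{B}, with $\epsilon$ small, and Mycielski's theorem give the last assertion.
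\end{proof}

\section{Construction of the example}

In this section we prove Theorem \ref{C}. Write $g\in\Z_2$ as $g=\sum_{l\ge0}g_l2^l$ with $g_l\in\{0,1\}$. For $n\ge1$, let
\[
c_n(g)=\sum_{l=0}^{n-1}g_{n^3+l}\,2^l\in\{0,1,\dots,2^n-1\}.
\]
Different values of $n$ use disjoint blocks of digits. If $h\equiv g+2^{n^3}\pmod{2^{n^3+n}}$, then
\begin{equation}\label{digit}
c_l(h)=c_l(g)\quad(l<n),\qquad c_n(h)\equiv c_n(g)+1\pmod{2^n}.
\end{equation}
Let $\nu(g)$ be the least $n$ with $c_n(g)\ne0$, and put $\nu(g)=\infty$ if there is none. Let $F=\{g\colon\nu(g)=\infty\}$. Define $A(g)\subset[0,1]$ by
\[
A(g)=
\begin{cases}
\{l2^{-n}\colon l=0,1,\dots,2^n-c_n(g)\}&\text{if }\nu(g)=n<\infty,\\
[0,1]&\text{if }g\in F.
\end{cases}
\]
Let $X$ be the set of $(g,x)\in\Z_2\times[0,1]^\Z$ such that, for all $i\in\Z$,
\begin{itemize}
\item[(a)] $x_i\in A(g+i)$;
\item[(b)] $x_ix_{i+k}=0$ whenever $1\le k<\nu(g+i)$.
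\end{itemize}
The set $A(g)$ is locally constant off the closed set $F$ and equals $[0,1]$ on $F$. The sets $\{g\colon\nu(g)>k\}$ are clopen. So (a) and (b) are closed conditions, and $X$ is compact for the metric
\[
d((g,x),(h,y))=\max\Bigl\{|g-h|_2,\ \sup_{k\in\Z}2^{-|k|}|x_k-y_k|\Bigr\}.
\]
The formula $f(g,x)=(g+1,(x_{i+1})_{i\in\Z})$ defines a homeomorphism of $X$. Put $D_g=X\cap(\{g\}\times[0,1]^\Z)$. Note that replacing any set of coordinates of $x$ by zeros preserves (a) and (b).

We first identify the classes.

\begin{lem}\label{exclass}
The map $f$ is chain transitive, and its classes are the sets $D_g$.
\end{lem}

\begin{proof}
Call $(g,x)$ {\em finite} if $x$ has only finitely many non-zero coordinates. The finite points are dense in each $D_g$, and each finite point of $D_g$ is both forward and backward asymptotic to $(g,0)$. The set $Z=\Z_2\times\{0\}$ is minimal. To join $p$ to $p'$ by an arbitrarily fine chain, jump from $f(p)$ to a nearby finite point and follow its orbit until it is close to $Z$. Then move along $Z$, and jump to the remote past of a finite point close to $p'$. So $f$ is chain transitive.

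Asymptotic points lie in the same class, and classes are closed. Hence $D_g$ is contained in the class of $(g,0)$. Conversely, a $2^{-k}$-chain of length $L$ changes the first coordinate by $L$ modulo $2^k$. So $2^k$ divides $m(2^{-k})$, and $(g,x)\sim(h,y)$ implies $g\equiv h\pmod{2^k}$ for all $k$.
\end{proof}

Next we verify shadowing. At the $n$-th scale we use the drift $2^{n^3}$.

\begin{lem}\label{exshadow}
The map $f$ has the shadowing property.
\end{lem}

\begin{proof}
Fix $n\ge1$ and put $\delta=2^{-n^3-3n}$. We show that every $\delta$-pseudo orbit $((g^i,x^i))_{i\ge0}$ is $2^{1-n}$-shadowed. Extend it to all $i\in\Z$ by the backward orbit of its first point. Put $u_i=x^i_0$ and $h=g^0+2^{n^3}$. By the ultrametric inequality,
\begin{equation}\label{base}
h+i\equiv g^i+2^{n^3}\pmod{2^{n^3+n}}\qquad(i\in\Z).
\end{equation}
Since $|x^i_{k+1}-x^{i+1}_k|\le2^{|k|}\delta$ for all $i$ and $k$, we also have
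\begin{equation}\label{window}
|x^i_k-u_{i+k}|\le n2^n\delta<2^{-n}\qquad(i\in\Z,\ |k|\le n).
\end{equation}
Define
\[
y_i=
\begin{cases}
0&\text{if }u_i\le2^{-n},\\
\max\{a\in A(h+i)\colon a\le u_i\}&\text{if }u_i>2^{-n}.
\end{cases}
\]
We claim that
\begin{equation}\label{claim}
u_i>2^{-n}\quad\Longrightarrow\quad\nu(h+i)=\min\{\nu(g^i),n\}\ \text{ and }\ u_i-y_i\le2^{-n}.
\end{equation}
If $\nu(g^i)<n$, then \eqref{digit} and \eqref{base} give $\nu(h+i)=\nu(g^i)$ and $A(h+i)=A(g^i)$, so $y_i=u_i$. Suppose that $\nu(g^i)\ge n$, and put $c=c_n(g^i)$, which may be zero. Since $u_i\in A(g^i)$, we have
\[
2^{-n}<u_i\le1-c2^{-n},
\]
so $c\le2^n-2$. By \eqref{digit} and \eqref{base}, $c_n(h+i)=c+1$ and $\nu(h+i)=n$. Thus $A(h+i)$ consists of all multiples of $2^{-n}$ in $[0,1-(c+1)2^{-n}]$, and $u_i-y_i\le2^{-n}$. This proves \eqref{claim}. In particular, $|u_i-y_i|\le2^{-n}$ for all $i$.

The point $(h,y)$ satisfies (a) by construction. To check (b), let $y_i>0$ and $1\le k<\nu(h+i)$. By \eqref{claim}, $k<n$ and $k<\nu(g^i)$. Since $x^i_0=u_i>0$, condition (b) for $(g^i,x^i)$ gives $x^i_k=0$. By \eqref{window}, $u_{i+k}<2^{-n}$, so $y_{i+k}=0$. Hence $(h,y)\in X$.

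Finally, $|h+i-g^i|_2=2^{-n^3}$ by \eqref{base}, and $|y_{i+k}-x^i_k|\le2^{1-n}$ for $|k|\le n$ by \eqref{window}. The coordinates with $|k|>n$ contribute at most $2^{-n}$ to the distance. So $d(f^i(h,y),(g^i,x^i))\le2^{1-n}$ for all $i$.
\end{proof}

It remains to estimate the dimension and the entropy.

\begin{lem}\label{exdim}
We have $\dim X=1$ and $0<h_{top}(f)<\infty$.
\end{lem}

\begin{proof}
Fix $g\in\Z_2$. By (b), a point of $D_g$ has at most one non-zero coordinate $x_l$ with $g+l\in F$. So $D_g$ is the union over $i\in\Z$ of the closed sets
\[
\{(g,x)\in D_g\colon x_l=0\text{ for all }l\ne i\text{ with }g+l\in F\}.
\]
Each of them embeds in the product of $[0,1]$ with countably many finite sets, so it has dimension at most one. By the countable closed sum theorem, $\dim D_g\le1$. For a continuous map between compact metric spaces, the dimension of the domain is at most the dimension of the target plus the supremum of the dimensions of the fibers (see \cite{HW} for both theorems). Hence $\dim X\le1$. Equality holds because $0\in F$, so that the points $(0,x)$ with $x_i=0$ for all $i\ne0$ form an arc in $X$.

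If $g\equiv2$ or $3\pmod4$, then $\nu(g)=1$ and $A(g)=\{0,1/2\}$. So $(0,x)\in X$ whenever $x\in\{0,1/2\}^\Z$ vanishes at all $i\equiv0,1\pmod4$. This gives $h_{top}(f)\ge\frac12\log2$.

Let $\mu$ be any $f$-invariant probability measure. It projects to the Haar measure $\lambda$ of $\Z_2$. We have $\lambda(F)=0$ and $\lambda_n:=\lambda\{\nu=n\}\le2^{-n(n-1)/2}$. Let $\mathcal P$ be the partition of $X$ according to the value of $(\nu(g),x_0)$. It is countable modulo $\mu$, and at most $2^n$ of its atoms have $\nu=n$. Therefore
\[
H_\mu(\mathcal P)\le C:=\sum_{n\ge1}\lambda_n(n\log2-\log\lambda_n)<\infty.
\]
Let $\mathcal Q_k$ be the partition according to $g$ modulo $2^k$; its atoms are permuted by $f$. The invariant $\sigma$-algebras generated by $\mathcal P\vee\mathcal Q_k$ increase to the Borel $\sigma$-algebra modulo $\mu$. So $h_\mu(f)=\lim_kh_\mu(f,\mathcal P\vee\mathcal Q_k)\le C$, and the variational principle gives $h_{top}(f)\le C$.
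\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemmas \ref{exclass}, \ref{exshadow}, and \ref{exdim}, only (2) and the last sentence remain. The Cantor set $F$ is defined by requiring certain digits to vanish, and only $O(k^{2/3})$ of the first $k$ digits are involved. Choosing the other digits independently and uniformly gives a probability measure on $F$ for which balls of radius $2^{-k}$ have mass at most $2^{-k+O(k^{2/3})}$. By the mass distribution principle, $F$ has Hausdorff dimension one.

For $g\in F$, the set $U=\{(g,x)\in D_g\colon x_0>0\}$ is non-empty and open in $D_g$. By (b), every point of $U$ has $x_k=0$ for all $k\ge1$. So any two points of $U$ are forward asymptotic, which proves (2). In particular, the open subset $U^n$ of $D_g^n$ contains no distributionally scrambled tuple, and (R) fails. By Corollary \ref{either}, both (H1) and (H2) fail.
\end{proof}

\begin{rem}
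If we omit condition (b), the proofs of Lemmas \ref{exclass} and \ref{exshadow} and the lower bound for the entropy still apply. The resulting map satisfies (H1): a pseudo orbit along $\cD$ has $g^i=g^0+i$, and by \eqref{window} it is shadowed by $(g^0,(u_i)_{i\in\Z})$. It does not satisfy (H2), because $(2^n-1)2^{n^3}\to0$ in $\Z_2$ and $A((2^n-1)2^{n^3})=\{0,2^{-n}\}$, whereas $A(0)=[0,1]$. So Corollary \ref{either} yields (R) for a strictly larger family of maps than \cite[Theorem 1.1]{Ka2}.
\end{rem}

\end{document}
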